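# A short proof of the Lévy–Itô decomposition in the dual of a nuclear space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Fonseca-Mora's Lévy–Itô decomposition, for the dual of an arbitrary nuclear space, from the decomposition in $\mathbb R^d$, one Gaussian average and Doob's inequality. No regularization theorem is used: the càdlàg version is produced by the proof. The Lévy–Khintchine formula and the correspondence with infinitely divisible measures follow as short corollaries.

## 1. Introduction

### Previous results

Üstünel [14] proved a Lévy–Itô decomposition for a class of nuclear spaces with nuclear Suslin duals. Baumgartner [2] proved one in complete locally convex Suslin spaces, under a reducibility condition on the Lévy measure. Both start from Dettweiler's infinite-dimensional Lévy–Khintchine formula [3].

The theorem for an arbitrary nuclear space is due to Fonseca-Mora [6, Theorem 4.17]. Current work such as [7] still relies on it, and I know of no other proof in this generality. The proof in [6] has four stages:

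1. Obtain a càdlàg version from the regularization theorem of [5].
2. Develop Poisson integrals in the dual, and control the Lévy measure using two lemmas of Fernique.
3. Construct the small-jump part as the limit of a net of martingales, regularized by a second theorem of [5].
4. Regularize once more to obtain the Wiener part.

The passage to infinitely divisible measures also uses Siebert's embedding and root-compactness theorems.

### What is new

The contribution is a simpler proof, which takes the steps in the opposite order. Restricted to countably many test functions, the process is càdlàg in $\mathbb R^{\mathbb N}$ and has a Poisson jump measure there, by the finite-dimensional theory. A single estimate, (6) below, shows both that the jumps lie in the dual and that the small jumps are square integrable in a Hilbert norm. Each term of the decomposition is then càdlàg in the dual, and hence so is their sum.

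We use no result of [5] or [6], no infinite-dimensional Lévy–Itô or Lévy–Khintchine theorem, and neither Minlos' nor Prokhorov's theorem. There are two small gains in the statement. Continuity is assumed only at time 1. The small-jump martingale lives in the Hilbert space that defines the truncation, with no Hilbert–Schmidt enlargement.

The individual devices are classical. Gaussian averaging belongs to the Minlos–Sazonov theory (see [9]), and estimates of this kind are applied to Lévy measures in [3, 4, 6]. Orthogonalizing a countable dense set is standard in regularization arguments [5, 8]. Lévy measures on product spaces appear in [10, 12]. The Gaussian part is identified through projections in [6, 11].

## 2. The theorem

Let $\Phi$ be a real nuclear space. Its dual $\Phi'$ carries the strong topology and the corresponding Borel $\sigma$-field. Probability spaces are complete.

A *seminorm on $\Phi$* always means a continuous Hilbertian seminorm. For such a $q$, let $\Phi_q$ be the associated Hilbert space, and put
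$$q'(f)=\sup\{|f(\phi)|:q(\phi)\le1\}\in[0,\infty],\qquad \Phi'_q=\{f\in\Phi':q'(f)<\infty\}.$$
The Hilbert space $\Phi'_q$ embeds continuously in $\Phi'$. Its unit ball is convex, balanced, bounded and weak\* closed in $\Phi'$.

Write $p\prec q$ if $p\le q$ and $\sum_jp(e_j)^2\le1$ for every $q$-orthonormal family $(e_j)$. This says that $\Phi_q\to\Phi_p$ has Hilbert–Schmidt norm at most 1. Nuclearity means that the balls $\{p\le1\}$ form a neighbourhood base at 0 and that each $p$ satisfies $p\prec q$ for some $q$. In particular, every $\Phi_p$ is separable.

A *regular subspace* of $\Phi'$ is a union $E=\bigcup_n\Phi'_{q_n}$ with $q_1\le q_2\le\cdots$. Any two regular subspaces lie in a third. A measure is *regular* if it is carried by a regular subspace; this is called $\theta$-regular in [6].

The following definitions are those of [6].

* A *Lévy process in $\Phi'$* starts at 0, has stationary independent increments, and has Radon laws that tend weakly to $\delta_0$ as $t\downarrow0$.
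* A *cylindrical Lévy process* is a family of linear maps $L_t:\Phi\to L^0(\Omega)$ such that each $(L_t(\phi_1),\dots,L_t(\phi_d))_{t\ge0}$ is a Lévy process in $\mathbb R^d$. Every Lévy process in $\Phi'$ induces one.
* A seminorm $\rho$ is *admissible* for a Borel measure $\nu$ if $\int(1\wedge\rho'^2)\,d\nu<\infty$. We call $\nu$ a *Lévy measure* if $\nu\{0\}=0$, if $\nu$ is finite and Radon outside each open neighbourhood of 0, and if it is Radon on $\{\rho'>1\}$ for some admissible $\rho$.

The *exponent* $\Psi$ of a cylindrical Lévy process is defined by $\mathbb Ee^{iL_t(\phi)}=e^{t\Psi(\phi)}$ for all $t\ge0$. Our hypothesis is
$$\phi\mapsto\mathbb Ee^{iL_1(\phi)}\ \text{ is continuous at }0.\tag{C}$$
It follows from the standing Assumption 4.1 of [6], which requires the maps $L_t:\Phi\to L^0$, $t\le T$, to be equicontinuous for each $T$. Section 5 shows that (C) holds for every Lévy process in $\Phi'$ when $\Phi$ is barrelled, and that it cannot be omitted in general.

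**Theorem 1.** *Let $L$ be a cylindrical Lévy process satisfying (C).*

**(a)** *There is a càdlàg Lévy process $X$ in $\Phi'$, with values in a regular subspace $\bigcup_n\Phi'_{q_n}$, such that $X_t(\phi)=L_t(\phi)$ a.s. for all $t$ and $\phi$. It is unique up to indistinguishability. On each bounded interval, almost every path is càdlàg in one of the spaces $\Phi'_{q_n}$. If $L$ is a Lévy process in $\Phi'$, then $X_t=L_t$ a.s. for every $t$.*

**(b)** *The jump measure $N$ of $X$ is a Poisson random measure with intensity $dt\otimes\nu$, where $\nu$ is a regular Lévy measure.*

**(c)** *Let $\rho$ be any seminorm admissible for $\nu$. Put $B=\{\rho'\le1\}$ and $\widetilde N=N-dt\otimes\nu$. Almost surely, for all $t$,*
$$X_t=tm+W_t+M_t+J_t,\qquad M_t=\int_Bf\,\widetilde N(t,df),\quad J_t=\int_{B^c}f\,N(t,df).\tag{1}$$
*Here $m\in\Phi'$, and $W,M,J$ are independent Lévy processes with the following properties.*

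* *$W$ is centred Gaussian, with $\mathbb EW_s(\phi)W_t(\psi)=(s\wedge t)Q(\phi,\psi)$ for the bilinear form of a seminorm $Q$. It has continuous paths in a space $\Phi'_q$ with $Q/\sqrt2\prec q$.*
* *$M$ is centred, square integrable and càdlàg in $\Phi'_\rho$, and hence in $\Phi'_r$ for every $r\ge\rho$. Moreover $M_t(\phi)=\int_Bf(\phi)\,\widetilde N(t,df)$, so $\mathbb EM_t(\phi)^2=t\int_Bf(\phi)^2\,\nu(df)$.*
* *$J$ is càdlàg in $\Phi'$ and is a finite sum of jumps on each bounded interval.*

*The exponents of the four terms in (1) are the four terms of*
$$\Psi(\phi)=im(\phi)-\tfrac12Q(\phi)^2+\int_B\big(e^{if(\phi)}-1-if(\phi)\big)\nu(df)+\int_{B^c}\big(e^{if(\phi)}-1\big)\nu(df).\tag{2}$$

This contains Theorem 4.17 of [6], together with its Theorems 3.8, 3.10 and 4.11.

## 3. Tools

### The finite-dimensional theory

We use the classical Lévy–Itô theorem ([1, Theorems 2.1.8 and 2.4.16]; [13, §19]). A Lévy process in $\mathbb R^d$ has a càdlàg version $Y$. Its jump measure $N_d$ is Poisson with intensity $dt\otimes\nu_d$, where $\int(1\wedge|x|^2)\,d\nu_d<\infty$, and
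$$Y_t=tb_d+W^d_t+\int_{|x|\le1}x\,\widetilde N_d(t,dx)+\int_{|x|>1}x\,N_d(t,dx).\tag{3}$$
Here $W^d$ is a centred, possibly degenerate, Brownian motion independent of $N_d$.

We also use scalar integrals against a Poisson measure $N$ with $\sigma$-finite intensity $dt\otimes\nu$. For $g\in L^2(\nu)$, the process $\int g\,\widetilde N(t,df)$ is a centred càdlàg martingale, linear in $g$, with variance $t\int g^2d\nu$ and exponent $\int(e^{ig}-1-ig)\,d\nu$. If $\nu(A)<\infty$ and $g$ is measurable, the finite sum $\int_Ag\,N(t,df)$ has exponent $\int_A(e^{ig}-1)\,d\nu$.

### Coordinates

Fix a regular subspace $E=\bigcup_n\Phi'_{q_n}$. Choose a subspace $D\subset\Phi$ of at most countable dimension that is dense for every $q_n$. Let $\phi_1,\phi_2,\dots$ be a basis of $D$, padded with zeros if it is finite. The algebraic dual $D^*$ is a copy of $\mathbb R^{\mathbb N}$ or of some $\mathbb R^k$. Write $\pi_df=(f(\phi_1),\dots,f(\phi_d))$.

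For each $\phi\in\Phi$ there are $\psi_k\in D$ with
$$q_k(\phi-\psi_k)\le1/k,\qquad\text{and hence}\qquad f(\psi_k)\to f(\phi)\ \text{ for all }f\in E.\tag{4}$$
So restriction to $D$ is injective on $E$, and we regard $E$ as a subset of $D^*$.

Let $q$ be a seminorm dominated by some $q_n$. Define $q'$ on $D^*$ by taking the supremum over $\phi\in D$ only. By (4), this agrees with the earlier $q'$ on $E$. Extension by continuity gives $\Phi'_q=\{f\in D^*:q'(f)<\infty\}$.

**Lemma 2.** *Let $q$ be as above.*

(i) *There is a sequence $(e_j)$ in $D$, made up of a $q$-orthonormal family and of $q$-null vectors, such that $q'(f)^2=\sum_jf(e_j)^2$ for every $f\in D^*$.*

(ii) *Let $Z$ be a $D^*$-valued process whose coordinates are càdlàg (respectively continuous) martingales in a common filtration. If $\mathbb Eq'(Z_T)^2<\infty$ for all $T$, then $Z$ is a.s. càdlàg (respectively continuous) in $\Phi'_q$.*

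*Proof.* (i) Apply Gram–Schmidt to $(\phi_i)$, setting aside each remainder of seminorm zero. The resulting unit vectors and null vectors span $D$. List each unit vector once and each null vector infinitely often. If $f$ is nonzero on one of the null vectors, both sides are infinite. Otherwise the identity is the usual formula for the norm of a functional in orthonormal coordinates.

(ii) Doob's inequality gives
$$\mathbb E\sum_j\sup_{t\le T}Z_t(e_j)^2\le4\,\mathbb Eq'(Z_T)^2<\infty.$$
So, almost surely, dominated convergence applies to $q'(Z_t-Z_s)^2=\sum_j(Z_t(e_j)-Z_s(e_j))^2$ on every bounded interval. This gives right continuity and the Cauchy criterion for left limits (respectively continuity). ∎

The next lemma collects routine facts about measurability.

**Lemma 3.** (i) *$E$ is Borel in $\Phi'$, and its Borel $\sigma$-field is generated by the maps $\pi_d$. Every finite Borel measure carried by $E$ is Radon.*

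(ii) *Radon probability measures on $\Phi'$ with the same characteristic function are equal.*

*Proof.* (i) $E$ is a countable union of weak\* closed balls, so it is Borel. The maps $\pi_d$ are continuous. By Lemma 2(i), the $\sigma$-field they generate on $E$ contains all balls of $\Phi'_{q_n}$. By separability, it contains all norm-Borel subsets of $\Phi'_{q_n}$. These include $A\cap\Phi'_{q_n}$ for every Borel $A\subset\Phi'$, which proves the claim about $\sigma$-fields. A finite measure on $E$ is a countable sum of Borel measures on the continuously embedded Polish spaces $\Phi'_{q_n}$, so it is Radon.

(ii) The measures agree on cylinder sets. A compact set is weak\* closed, so its complement is a directed union of open cylinder sets. By inner regularity the measures agree on this union. Thus they agree on compact sets, and hence everywhere. ∎

By (i), measurability, independence and equality in law of $E$-valued variables can be checked on the projections $\pi_d$. In particular, a right-continuous $E$-valued process whose projections are Lévy processes is a Lévy process in $\Phi'$. Weak continuity of its laws at 0 follows by dominated convergence. The same statements hold in each $\Phi'_q$.

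## 4. Proof of Theorem 1

### Step 1. Choice of seminorms

By (C), $|e^\Psi-1|<1$ on a balanced neighbourhood of 0. There $\Psi$ is the principal logarithm of $e^\Psi$, because $u\mapsto\Psi(u\phi)$ is continuous and vanishes at 0. Hence $\Psi$ is continuous at 0. By nuclearity, choose seminorms $p_n\prec q_n$, with $(q_n)$ increasing, such that
$$|\Psi(\phi)|\le1/n\quad\text{whenever }p_n(\phi)\le1.\tag{5}$$
Take $E=\bigcup_n\Phi'_{q_n}$ and $D$ as in Section 3.

### Step 2. The jump measure on $D^*$

Choose a càdlàg version of each $L(\phi_i)$ and extend linearly. This gives a $D^*$-valued process $X$, and (3) applies to each $Y=\pi_dX$. Let $N$ count the points $(s,\Delta X_s)$ in $S=(0,\infty)\times(D^*\setminus\{0\})$, with jumps taken coordinatewise.

Consider the sets
$$R=\{(s,f):(s,\pi_df)\in C\},$$
where $d\ge1$ and $C$ is a Borel subset of $(0,T]\times\{|x|>\varepsilon\}$ for some $T,\varepsilon>0$. They form a ring that generates the Borel sets of $S$, and countably many of them cover $S$. Also $N(R)=N_d(C)<\infty$. By the monotone class theorem, $N$ is a random measure, $\sigma(N)=\bigvee_d\sigma(N_d)$, and the law of $N$ is determined by its values on this ring.

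Put $\nu(A)=\mathbb EN((0,1]\times A)$. The image of $\nu$ under $\pi_d$ equals $\nu_d$ off the origin, so $\nu$ is $\sigma$-finite. On disjoint sets $R$ of the ring, the counts $N(R)$ are independent Poisson variables with means $(dt\otimes\nu)(R)$. Therefore $N$ is Poisson with intensity $dt\otimes\nu$.

### Step 3. The estimate

We claim that
$$\int_{D^*}\big(1-e^{-q_n'(f)^2/2}\big)\,\nu(df)\le\frac4n\qquad(n\ge1).\tag{6}$$

For $\phi\in D$, put $a(\phi)=\int(1-\cos f(\phi))\,\nu(df)$. By (3), $a(\phi)\le-\operatorname{Re}\Psi(\phi)$. Let $k=\lfloor p_n(\phi)\rfloor+1$. Since $1-\cos kx\le k^2(1-\cos x)$, (5) gives
$$a(\phi)\le k^2a(\phi/k)\le\frac{k^2}n\le\frac2n\big(1+p_n(\phi)^2\big).$$

Take $(e_j)$ from Lemma 2 for $q_n$. Substitute $\phi=\sum_{j\le l}g_je_j$, where the $g_j$ are independent standard Gaussians, and average. By Tonelli's theorem and $p_n\prec q_n$,
$$\int\Big(1-\exp\Big(-\tfrac12\sum_{j\le l}f(e_j)^2\Big)\Big)\nu(df)\le\frac2n\Big(1+\sum_{j\le l}p_n(e_j)^2\Big)\le\frac4n .$$
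Letting $l\to\infty$ proves (6).

Outside $E$, the integrand in (6) equals 1 for every $n$. Hence **$\nu$ is carried by $E$**, and we may view it as a Borel measure on $\Phi'$. The case $n=1$ shows that **$q_1$ is admissible**.

Every neighbourhood of 0 in $\Phi'$ contains a ball $\{q_1'\le\varepsilon\}$, whose complement has finite measure. By Lemma 3(i), $\nu$ is therefore a regular Lévy measure.

### Step 4. The four terms

Let $\rho\le q_1$ be admissible, for example $\rho=q_1$, and put $B=\{\rho'\le1\}$.

*Large jumps.* Since $\nu(B^c)<\infty$ and $\nu$ is carried by $E$, almost surely only finitely many jumps fall in $B^c$ during a bounded interval, and all of them lie in $E$. On that interval, $J_t=\int_{B^c}f\,N(t,df)$ is a càdlàg step function in a single $\Phi'_{q_n}$.

*Small jumps.* On $B$ we have $|f(\phi)|\le\rho(\phi)\rho'(f)$, and the right side is in $L^2(B,\nu)$. Define $M_t(\phi)=\int_Bf(\phi)\,\widetilde N(t,df)$ on the basis of $D$ and extend linearly. With $(e_j)$ from Lemma 2 for $\rho$,
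$$\mathbb E\rho'(M_t)^2=t\sum_j\int_Bf(e_j)^2\,\nu(df)=t\int_B\rho'^2\,d\nu<\infty.$$
By Lemma 2(ii), $M$ is càdlàg in $\Phi'_\rho$.

*The remainder.* Let $B_d=\{f:|\pi_df|\le1\}$. The process $\pi_d(M+J)$ is the sum of the two integrals in (3), with the truncation set $B$ in place of $B_d$. The symmetric difference of $B$ and $B_d$ has finite measure, and $\pi_d$ is bounded on it. So the change of truncation only alters the drift:
$$\pi_d(X_t-M_t-J_t)=tc_d+W_t^d,\qquad c_d=b_d+\int\pi_df\,(1_B-1_{B_d})(f)\,\nu(df).\tag{7}$$
Define $m\in D^*$ by $m(\phi)=\mathbb E(X_1-M_1-J_1)(\phi)$, and put $W_t=X_t-M_t-J_t-tm$. Then $\pi_dW=W^d$, and (1) holds in $D^*$.

*Independence.* For each $d$, the $\sigma$-fields $\sigma(\pi_dW)$ and $\sigma(N_d)$ are independent, and both increase with $d$. Hence $W$ is independent of $N$. The processes $M$ and $J$ are functions of $N$ on disjoint sets. So $W,M,J$ are independent. It follows that (2) holds on $D$, with $Q(\phi)^2=\mathbb EW_1(\phi)^2$.

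*The Wiener part.* If $\phi\in D$ and $p_1(\phi)\le1$, then (2) and (5) give $\frac12Q(\phi)^2\le-\operatorname{Re}\Psi(\phi)\le1$. Thus $Q\le\sqrt2\,p_1$ on $D$, and $Q$ extends to a seminorm on $\Phi$ with $Q/\sqrt2\prec q_1$. With $(e_j)$ from Lemma 2 for $q_1$,
$$\mathbb Eq_1'(W_t)^2=t\sum_jQ(e_j)^2\le2t.$$
By Lemma 2(ii), $W$ is continuous in $\Phi'_{q_1}$.

*The drift.* If $\phi\in D$ and $q_1(\phi)\le1$, the imaginary part of (2) gives
$$|m(\phi)|\le1+\tfrac12\int_B\rho'^2\,d\nu+\nu(B^c).$$
So $m\in\Phi'_{q_1}$.

Now add the four terms, discarding a null set. The process $X$ takes values in $E$ and, on each bounded interval, is càdlàg in some $\Phi'_{q_n}$. In particular, it is càdlàg in $\Phi'$, with jump measure $N$. The projections of $X,W,M,J$ are Lévy processes, so by Lemma 3 these four processes are Lévy processes in the stated spaces.

### Step 5. From $D$ to $\Phi$

Let $\phi\in\Phi$, and take $\psi_k$ as in (4). By (5), $|\Psi(u(\phi-\psi_k))|\le1/k$ for $k\ge|u|$. Hence $L_t(\psi_k)\to L_t(\phi)$ in probability. Since $X_t(\psi_k)\to X_t(\phi)$ pointwise, $X_t(\phi)=L_t(\phi)$ a.s.

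By the moment bounds in Step 4, $W_t(\psi_k)\to W_t(\phi)$ and $M_t(\psi_k)\to M_t(\phi)$ in $L^2(\Omega)$. Also $f(\psi_k)\to f(\phi)$ in $L^2(B,\nu)$. So the descriptions of $W(\phi)$ and $M(\phi)$ in (c) hold for all $\phi\in\Phi$. By independence, so does (2).

Suppose $L$ is a Lévy process in $\Phi'$. By Lemma 3(ii), $L_t$ and $X_t$ have the same law, so $L_t\in E$ a.s. They agree a.s. on all the $\phi_i$, and therefore $L_t=X_t$ a.s.

For uniqueness, place two processes as in (a) in one regular subspace. Countably many evaluations separate its points, so almost surely the processes agree at all rational times. By right continuity, they agree at all times.

In particular, $X$, $N$ and $\nu$ do not depend on the choices in Step 1. Given any admissible $\rho$, we may thus make those choices with $q_1\ge\rho$, and Step 4 applies to $\rho$. This completes the proof. ∎

**Remarks.**

1. For $A\subset B$ with $\nu(A)<\infty$, the calculation for $M$ and Doob's inequality give
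$$\mathbb E\sup_{t\le T}\rho'\Big(M_t-\int_Af\,\widetilde N(t,df)\Big)^2\le4T\int_{B\setminus A}\rho'^2\,d\nu .$$
So $M$ is the usual limit of compensated sums of jumps, as in [6].

2. Up to null sets, the increments of $N,W,M,J$ over an interval are functions of the increments of $L$ within that interval. So if $L$ is a Lévy process relative to a complete filtration, the same is true of $W,M,J$.

## 5. Infinitely divisible measures

A finite measure carried by $\bigcup_n\Phi'_{q_n}$ has a continuous characteristic function. Indeed, dominated convergence gives sequential continuity, and hence continuity, for the weaker pseudometrizable topology defined by the $q_n$.

**Corollary 4.** *For $\chi:\Phi\to\mathbb C$, the following are equivalent.*

(i) *$\chi$ is continuous at 0, and its restriction to each finite-dimensional subspace is an infinitely divisible characteristic function.*

(ii) *$\chi$ is the characteristic function of $X_1$ for a càdlàg Lévy process $X$ with values in a regular subspace.*

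(iii) *$\chi=e^\Psi$, with $\Psi$ given by (2) for some $m\in\Phi'$, seminorm $Q$, regular Lévy measure $\nu$ and admissible $\rho$.*

*In that case $\chi$ determines the law of $X$, and $\nu$ is the Lévy measure of $X$. A Radon probability measure with such a characteristic function is the law of $X_1$, and is infinitely divisible.*

*Proof.* (i)⇒(ii). Take a Hamel basis of $\Phi$. Each finite subset determines an infinitely divisible law on some $\mathbb R^d$. This is the time-one law of a Lévy process, unique in law [13, Theorem 7.10]. Uniqueness makes these processes consistent, so Kolmogorov's theorem for real random variables realizes them on one probability space. Extend linearly to $\Phi$ and apply Theorem 1.

(ii)⇒(iii). The law of $X_1$ is regular, so (C) holds and Theorem 1 applies.

(iii)⇒(i). On a finite-dimensional subspace, the change of truncation in (7) turns (2) into the classical Lévy–Khintchine formula [13, Theorem 8.1]. The integral over $B$ is bounded in modulus by $\frac12\rho(\phi)^2\int_B\rho'^2d\nu$. The integral over $B^c$ is continuous because $\nu|_{B^c}$ is finite and regular. So $\chi$ is continuous at 0.

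For the uniqueness claims, work in a regular subspace carrying the processes and measures to be compared. The function $\chi$ determines the law of each $\pi_dX$, and hence that of $X$. By uniqueness in the classical formula, it also determines the image of $\nu$ under each $\pi_d$ off the origin. These images determine $dt\otimes\nu$ on the ring of Step 2, and hence determine $\nu$.

The last assertion follows from Lemma 3(ii), since the law of $X_1$ is the $n$-th convolution power of the law of $X_{1/n}$. ∎

**Corollary 5.** *Let $\Phi$ be barrelled and nuclear. Then every Lévy process in $\Phi'$ satisfies (C), and every Lévy measure is regular. Taking the law at time 1 is a bijection from Lévy processes, up to equality in law, onto infinitely divisible Radon probability measures. The characteristic functions of these measures are exactly the functions $e^\Psi$ with $\Psi$ as in (2).*

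*Proof.* By the Banach–Steinhaus theorem, a compact subset of $\Phi'$ is equicontinuous, so it lies in some $\Phi'_q$. Thus every finite Radon measure is regular and has a continuous characteristic function. This gives (C). It also gives the regularity of a Lévy measure $\nu$, since $B\subset\Phi'_\rho$ and $\nu|_{B^c}$ is finite and Radon. Finally, the characteristic function of an infinitely divisible Radon probability measure satisfies (i) of Corollary 4. That corollary and Theorem 1(a) give the remaining claims. ∎

These corollaries contain Corollary 3.11 and Theorems 3.14, 4.18 and 5.1 of [6].

**Condition (C) cannot be omitted.** It is necessary for Theorem 1(a), by the observation that opens this section. It can also fail for a Lévy process in $\Phi'$.

Let $\Phi$ be $\ell^2$ with its weak topology. Every continuous seminorm has a kernel of finite codimension, so $\Phi$ is nuclear. Its strong dual is $\ell^2$ with the norm topology. For independent standard Brownian motions $\beta_j$, the process $(2^{-j}\beta_j(t))_{j\ge1}$ is a continuous Lévy process in $\Phi'$. Its covariance form $\sum_j4^{-j}x_j^2$ has trivial kernel, so it is not continuous on $\Phi$. Thus (C) fails, and no decomposition with a continuous $Q$ exists.
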